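# Polarized DGLAP equations in next-to-leading order: the *t*-evolution exponent and the moving zero of *g*₁ at small *x*

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coupled spin-dependent DGLAP equations are solved at large $t=\ln(Q^2/\Lambda^2)$ in next-to-leading order, with the complete splitting functions and with proved error estimates. The solution holds on every curve along which $x$ falls as a power of $t$, and for power-like inputs at all smaller $x$ as well. It rests on a change of basis that makes the one-loop polarized splitting matrix positive. We obtain the $x$-dependent $t$-evolution exponent of the deuteron, proton and neutron structure functions, and the ratio of the gluon to the singlet distribution. For generic inputs $g_1$ has a zero at $x_0\propto\alpha_s^{\kappa}$, where $\kappa$ is universal and equals $2.71$ for three flavours. Asymptotically, this zero fixes the geometric mean momentum fraction of the gluon helicity, and the area under $g_1$ above it fixes the gluon spin.

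## 1. Introduction

Deep-inelastic scattering of polarized leptons on polarized targets measures the structure function $g_1$ and, through it, the helicity carried by quarks and gluons [1]. Every experiment covers a limited range of $x$ and $Q^2$, so the spin content can be extracted only if the evolution of $g_1$ at small $x$ is understood. This evolution follows the DGLAP equations [2], whose polarized kernels are known in next-to-leading order (NLO) [3] and one order beyond [4].

Rajkhowa, Jamil and Sarma [5] treated the NLO equations by truncating a Taylor series, setting $\Delta G=K(x)g_1^S$ with an undetermined $K$, and linearizing in $\alpha_s$. Their $t$-evolution factors do not depend on $x$ and behave as $t^n$, with $n$ left free between 1 and 2. Ball, Forte and Ridolfi [6] expanded the anomalous dimensions about their pole at $N=0$ and found double asymptotic scaling for $\ln(1/x)\gg\ln t$. Gehrmann and Stirling [7] obtained the limit $x\to0$ for power-like inputs, and concluded that neither their approach nor that of [6] is reliable for all allowed inputs. Later work has refined the solution in moment space [8] and resummed the double logarithms that govern $x\to0$ at fixed $Q^2$ [9]. In between lies the region $\ln(1/x)\sim\ln t$. As we shall see, it carries the gluon spin at large $Q^2$.

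Here we solve the equations in this region, with no approximation to the kernels, and join the solution uniformly to the power-like limit. The use of a saddle point in the moment variable is old [10]. Its justification needs control of the whole integration contour, which for positive kernels comes from Perron–Frobenius theory [11]. The polarized kernel is not positive, and the known positivity of the helicity basis [12] only bounds it by the unpolarized one. We remove this obstacle by an explicit change of basis. To our knowledge this positivity property, the resulting asymptotics with error estimates, and the laws for the zero of $g_1$ are new.

Section 2 contains the theory, section 3 discusses the results, and section 4 concludes.

## 2. Theory

Let $a=\alpha_s/2\pi$ and $f=(\Delta\Sigma,\Delta G)^T$. We take three colours and a fixed number of flavours $3\le n_f\le6$. The singlet equations are

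$$\frac{\partial f}{\partial t}=\sum_{k=0}^{m}a^{k+1}\Delta P^{(k)}\otimes f,\qquad \frac{da}{dt}=-a^2B(a),\qquad B=\sum_{k=0}^m b_ka^k, \tag{1}$$

where $b_0=11/2-n_f/3$ and $b_1=(153-19n_f)/6$. NLO means $m=1$, but the proofs hold for any fixed $m$. We assume $B>0$ on $[0,a_0]$, where $a_0=a(t_0)$. The non-singlet density obeys the scalar analogue of (1). The structure functions are

$$g_1^{p,n}=\frac{\langle e^2\rangle}{2}\left(C_q\otimes\Delta\Sigma+C_g\otimes\Delta G\right)+\frac12C_{NS}\otimes\Delta q_{NS}^{p,n},\qquad g_1^d=\frac{g_1^p+g_1^n}{2}. \tag{2}$$

The coefficient functions are polynomials in $a$, with $C_q=C_{NS}=\delta(1-z)$ and $C_g=0$ at $a=0$.

We make the following assumptions.

**(A)** Each higher-order kernel is a sum of multiples of $1/(1-z)_+$ and $\delta(1-z)$ and of a function bounded by a power of $2+|\ln z|+|\ln(1-z)|$. The coefficient functions may also contain $[\ln^j(1-z)/(1-z)]_+$. This is true in the $\overline{\rm MS}$ scheme at NLO and NNLO [3, 4].

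**(B)** For some $0\le\omega<1$, every input satisfies $\int_0^1x^{c-1}|f(x,t_0)|\,dx<\infty$ for all $c>\omega$.

We call the inputs *power-like* if each equals a constant (possibly zero) times $x^{-\omega}$, plus a remainder satisfying (B) with some $\omega'<\omega$.

Introduce

$$y=\ln\frac1x,\qquad s=\frac1{b_0}\ln\frac{a_0}{a},\qquad v=\frac ys . \tag{3}$$

Then $b_0s=\ln t+\text{const}+O(\ln t/t)$. All estimates below refer to $s\to\infty$. Their constants may depend on the inputs, on $a_0$, on $m$ and on the stated parameter ranges, but not on $x$ or $t$. The letter $\delta$ denotes a positive constant that may decrease from line to line.

As usual, the solution is defined through its moments $\tilde f(N)=\int_0^1x^{N-1}f\,dx$. With $u=1/[N(N+1)]$ and $S(N)=\psi(N+1)+\gamma_E$, the one-loop matrix $P(N)$ has entries

$$P_{qq}=2+\tfrac43u-\tfrac83S,\quad P_{qg}=n_f(N-1)u,\quad P_{gq}=\tfrac43(N+2)u,\quad P_{gg}=b_0+12u-6S. \tag{4}$$

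Since $ds/dt=aB/b_0$, equation (1) becomes

$$\partial_s\tilde f=\left[P(N)+aR(N,a)\right]\tilde f,\qquad a=a_0e^{-b_0s}. \tag{5}$$

By (A), $R$ is holomorphic for $\operatorname{Re}N>0$. On each closed vertical strip in this half-plane, $\|R\|\le C\ln(2+|N|)$, and the moments of the coefficient functions grow at most as a power of $\ln(2+|N|)$.

## 2. (a) Positive Form of the Splitting Matrix

Write $\bar z=1-z$ and define

$$\theta(z)=\vartheta z^2\bar z,\qquad \tilde\theta=\frac{\vartheta}{(N+2)(N+3)},\qquad \vartheta=\frac{7n_f}{10}\le\frac{21}5 . \tag{6}$$

We replace $\Delta\Sigma$ by $\Delta\Sigma+\theta\otimes\Delta G$. With $T=\begin{pmatrix}1&\tilde\theta\\0&1\end{pmatrix}$, the one-loop matrix becomes

$$\hat P=TPT^{-1}=\begin{pmatrix}P_{qq}+\tilde\theta P_{gq}&P_{qg}+\tilde\theta d-\tilde\theta^2P_{gq}\\ P_{gq}&P_{gg}-\tilde\theta P_{gq}\end{pmatrix}, \tag{7}$$

where $d=P_{gg}-P_{qq}=\frac72-\frac{n_f}3+\frac{32}3u-\frac{10}3S$.

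The kernel $P_{gq}(z)=\frac43(2-z)$ is positive, and $0\le\theta\otimes P_{gq}\le\frac83\tilde\theta(0)\le\frac{28}{15}$. The diagonal entries have the form $\hat P_{ii}(N)=\text{const}+\int_0^1(z^{N-1}-1)\nu_i\,dz$, with

$$\nu_1=\frac43\,\frac{1+z^2}{\bar z}+\theta\otimes P_{gq},\qquad \nu_2=6\,\frac{2-3z+2z^2}{\bar z}-\theta\otimes P_{gq}.$$

Since $2-3z+2z^2\ge7/8$,

$$\nu_i(z)\ge\frac1{\bar z}\ge\frac1{\ln(1/z)},\qquad i=1,2. \tag{8}$$

For the remaining entry we use the Mellin pairs $P_{qg}\leftrightarrow n_f(z-\bar z)$ and

$$\frac{u}{(N+2)(N+3)}\leftrightarrow\frac{\bar z^3}6,\qquad \frac{-S}{(N+2)(N+3)}\leftrightarrow z\bar z\left[z\ln\frac{\bar z}z+\frac{1-3z}2\right]. \tag{9}$$

The last pair follows from $\int_0^1z^{N+k-1}\ln(\bar z/z)\,dz=-S(N+k-1)/(N+k)$ with $k=2,3$. The term $\tilde\theta^2P_{gq}$ is the transform of $\frac43\vartheta^2(\bar z^3/6)\otimes z^3$. This function is at most $\frac2{27}\vartheta^2\bar z^3$, because $(1-z/\xi)^3\le\bar z^3$ for $z\le\xi\le1$. Using $n_f\le6$, we find

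$$\frac{\hat P_{12}(z)}{n_f}\ge z-\bar z+\frac73z^2\bar z\ln\frac{\bar z}z+\frac76z\bar z-\frac{49}{20}z^2\bar z+\frac{77}{75}\bar z^3 .$$

Now $\bar z\ln(\bar z/z)\ge-z/e$ and $7/(3e)<43/50$. We insert these bounds and make each term cubic by means of $z+\bar z=1$. This gives

$$\frac{\hat P_{12}(z)}{n_f}\ge z\left(\frac7{50}z^2-\frac{17}{60}z\bar z+\frac16\bar z^2\right)+\frac2{75}\bar z^3>0, \tag{10}$$

since the quadratic form has discriminant $(289-336)/3600<0$. **Thus all four kernels of $\hat P$ are positive on $0<z<1$.**

One consequence holds at every scale. By the Lévy–Khintchine formula, $e^{s\hat P_{ii}}$ is the transform of a positive measure. The convergent expansion of $e^{s\hat P}$ in the off-diagonal entries therefore has only positive terms. Hence **in leading order the pair of inequalities $\Delta G\ge0$, $\Delta\Sigma+\theta\otimes\Delta G\ge0$ holds for all $t>t_0$ if it holds at $t_0$.**

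For real $c>0$, the matrix $\hat P(c)$ has positive off-diagonal entries. Its eigenvalues are therefore real and distinct. The larger one,

$$\lambda=\tfrac12(P_{qq}+P_{gg})+\tfrac12\sqrt{(P_{gg}-P_{qq})^2+4P_{qg}P_{gq}}, \tag{11}$$

has a positive eigenvector $(r_1,r_2)$, and $\lambda(c)>\hat P_{11}(c)>P_{qq}(c)$.

Now let $N=c+i\eta$. Positivity gives $|\hat P_{ij}(N)|\le\hat P_{ij}(c)$ for $i\ne j$, and (8) gives

$$\hat P_{ii}(c)-\operatorname{Re}\hat P_{ii}(N)\ge\int_0^\infty e^{-cy}\,\frac{1-\cos\eta y}{y}\,dy=\tfrac12\ln\left(1+\frac{\eta^2}{c^2}\right).$$

In the vector norm $\max_i|h_i|/r_i$, any $2\times2$ matrix $M$ obeys

$$\|e^{sM}\|\le\exp\Big[s\max_i\big(\operatorname{Re}M_{ii}+|M_{ij}|\,r_j/r_i\big)\Big],\qquad j\ne i,$$

as one sees from $e^{sM}=\lim_k(1+sM/k)^k$. We apply this to $\hat P(N)$ and use the eigenvalue equation at $c$. Since $T^{\pm1}$ is bounded, we obtain

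$$\big\|e^{sP(c+i\eta)}\big\|\le C\,e^{s\lambda(c)}\left(1+\frac{\eta^2}{c^2}\right)^{-s/2} \tag{12}$$

for all real $\eta$ and $s\ge0$, uniformly for $c$ in compact subsets of $(0,\infty)$.

It follows that both eigenvalues of $P(c+i\eta)$ have real part at most $\lambda(c)-\frac12\ln(1+\eta^2/c^2)$. Expanding in $\eta$ gives

$$\lambda''(c)\ge1/c^2 . \tag{13}$$

As $c\to0$, we have $\lambda>P_{qq}\to\infty$. As $c\to\infty$, equation (4) gives $\lambda\sim-\frac83\ln c$. By strict convexity, $\lambda'$ therefore increases from $-\infty$ to $0$. So the equation

$$-\lambda'(c)=v \tag{14}$$

has exactly one solution $c(v)>0$ for each $v>0$, and $c(v)$ is decreasing. Statements (12)–(14) hold for the scalar $P_{qq}$ too, by the same argument.

## 2. (b) Solutions in Moment Space

Let $X$ be any of $\Delta G$, $\Delta\Sigma$, $g_1^{d,p,n}$, and let $I$ be a compact interval in $(\omega,\infty)$. Equation (5) is equivalent to

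$$\tilde f(s)=e^{sP}\tilde f(0)+\int_0^se^{(s-\sigma)P}a(\sigma)R\,\tilde f(\sigma)\,d\sigma .$$

We insert (12) and apply Gronwall's inequality. Because $\int_0^\infty a\,d\sigma=a_0/b_0$ and $\|R\|\le C\ln(2+|\eta|)$, the higher orders cost only a fixed power of $2+|\eta|$. The non-singlet obeys the same bound with $P_{qq}(c)<\lambda(c)$ in the exponent. Hence, for some $p$ and all $c\in I$,

$$|\tilde X(c+i\eta,s)|\le C\,e^{s\lambda(c)}\left(1+\frac{\eta^2}{c^2}\right)^{-s/2}(2+|\eta|)^p . \tag{15}$$

For large $s$, the inversion integral $X=\frac1{2\pi i}\int e^{Ny}\tilde X\,dN$ therefore converges absolutely and is continuously differentiable in $y$. For fixed $\eta_0>0$, the part $|\eta|>\eta_0$ contributes only $O(e^{cy+s\lambda(c)-\delta s})$.

In a small complex neighbourhood of $I$, the function $\lambda$ is holomorphic. Its real part exceeds those of the other eigenvalue $\lambda_-$ and of $P_{qq}$ by a fixed amount. Its right and left eigenvectors, normalized by $\ell r=1$, are

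$$r=\begin{pmatrix}\rho\\1\end{pmatrix},\qquad \rho=\frac{P_{qg}}{\lambda-P_{qq}},\qquad \ell=\frac{(P_{gq},\ \lambda-P_{qq})}{\lambda-\lambda_-}. \tag{16}$$

The vector $F=e^{-s\lambda}\tilde f$ obeys $\partial_sF=(P-\lambda)F+aRF$, and it is bounded by Gronwall's inequality. Thus $\partial_s(\ell F)=O(e^{-b_0s})$, and $\ell F$ converges exponentially to a holomorphic function $A(N)$. The other eigencomponent obeys $\partial_sF_-=(\lambda_--\lambda)F_-+O(e^{-b_0s})$, so it decays exponentially.

The $O(a)$ terms of the coefficient functions and the non-singlet term in (2) are also exponentially small relative to $e^{s\lambda}$. In this neighbourhood, therefore,

$$\tilde X(N,s)=e^{s\lambda(N)}\left[H(N)+O(e^{-\delta s})\right], \tag{17}$$

where

$$H=A\ \text{ for }\Delta G,\qquad H=\rho A\ \text{ for }\Delta\Sigma,\qquad H=\tfrac12\langle e^2\rangle\rho A\ \text{ for }g_1^{d,p,n}. \tag{18}$$

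For power-like inputs, the same proof gives (15) and (17) for $(N-\omega)\tilde X$ with $I\subset(\omega',\infty)$. Then $H$ has at most a simple pole at $\omega$, whose residue we call $H_\omega$.

In NLO the amplitude $A$ is explicit. We use the adjoint form of the usual series solution [13]. If a row vector $\chi(a)$ satisfies $aB\chi'=\chi(P+aP^{(1)})$, then $\chi\tilde f$ is independent of $t$. Substituting $\chi=a^{\lambda/b_0}\sum_k\chi_ka^k$ with $\chi_0=\ell$, and comparing $t=t_0$ with $t\to\infty$, gives

$$A(N)=\sum_{k\ge0}a_0^k\,\chi_k\,\tilde f(N,t_0),\qquad \chi_k=\chi_{k-1}\Big[P^{(1)}-b_1\Big(\frac\lambda{b_0}+k-1\Big)\Big](\lambda+kb_0-P)^{-1}. \tag{19}$$

The inverses exist because $\lambda$ is the dominant eigenvalue. The matrix multiplying $\chi_{k-1}$ tends to $-b_1/b_0$ times the identity. The series thus converges for $a_0<b_0/b_1$, which includes all $\alpha_s(Q_0^2)<1.76$.

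## 2. (c) Solutions in *x* and *t*

Put $c=c(v)$, and put $v_\omega=-\lambda'(\omega)$, with $v_\omega=\infty$ if $\omega=0$.

*Saddle region.* Let $v$ lie in a compact subset of $(0,v_\omega)$, so that $c>\omega$. We integrate along $\operatorname{Re}N=c$. By (15) and (17), up to exponentially small terms, only the integral of $e^{s[Nv+\lambda(N)]}H(N)$ over $|\eta|\le\eta_0$ remains. By (12)–(14), the modulus of the exponential has a unique maximum there, at the non-degenerate saddle $N=c$. Laplace's method [14] applies uniformly and gives

$$\boxed{X(x,t)=\frac{x^{-c}\,(a_0/a)^{\lambda(c)/b_0}}{\sqrt{2\pi s\lambda''(c)}}\left[H(c)+\frac{\mathcal DH(c)}{s}+O(s^{-2})\right]} \tag{20}$$

with

$$\mathcal DH=-\frac{H''}{2\lambda''}+\frac{\lambda'''H'}{2\lambda''^2}+\left(\frac{\lambda''''}{8\lambda''^2}-\frac{5\lambda'''^2}{24\lambda''^3}\right)H . \tag{21}$$

*Regge region.* Let the inputs be power-like, and let $v\ge v_\omega+\epsilon$ with any fixed $\epsilon>0$. Choose $c'\in(\omega',\omega)$ with $-\lambda'(c')\le v_\omega+\epsilon/2$, and move the contour to $\operatorname{Re}N=c'$. By (15) and convexity, the new integral is at most

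$$Ce^{c'y+s\lambda(c')}\le Ce^{\omega y+s\lambda(\omega)}e^{-(\omega-c')\epsilon s/2}.$$

The residue at $\omega$ follows from (17). Hence, uniformly down to $x=0$,

$$X(x,t)=x^{-\omega}(a_0/a)^{\lambda(\omega)/b_0}\left[H_\omega+O(e^{-\delta s})\right]. \tag{22}$$

*Transition region.* Let $|v-v_\omega|\le\epsilon$ with $\epsilon$ small, so that $|c-\omega|<\epsilon_1=O(\epsilon)$. We integrate along $\operatorname{Re}N=\omega+\epsilon_1$. At the real point of this line, $e^{Ny+s\lambda}$ exceeds its saddle value by at most a factor $e^{C\epsilon_1^2s}$. For small $\epsilon$, the tails and the error in (17) are therefore still exponentially small relative to the saddle value.

Following Bleistein [15], we define $w$ by $w^2/2=\lambda(N)-\lambda(c)+v(N-c)$, with $dw/dN>0$ at $c$. This map is conformal in a fixed disc about $\omega$, which contains the remaining segment if $\eta_0$ is small. Let $w_\omega$ be the image of $\omega$. Then

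$$H\,dN=\Big[\frac{H_\omega}{w-w_\omega}+h(w)\Big]dw,\qquad h(0)=\frac{H(c)}{\sqrt{\lambda''(c)}}+\frac{H_\omega}{w_\omega},$$

with $h$ holomorphic and uniformly bounded. At the ends of the segment $\operatorname{Re}w^2$ is bounded away from zero and negative, so the contour may be completed to a vertical line with an exponentially small error.

Let $\Phi$ be the standard normal distribution function. The pole term gives

$$\frac1{2\pi i}\int\frac{e^{sw^2/2}\,dw}{w-w_\omega}=e^{\zeta^2/2}\Phi(\zeta),\qquad \zeta=\sqrt s\,w_\omega=\operatorname{sgn}(\omega-c)\sqrt{2\big[(\omega-c)y+s\lambda(\omega)-s\lambda(c)\big]},$$

and Laplace's method handles $h$. The result is

$$X=H_\omega\,e^{\omega y+s\lambda(\omega)}\,\Phi(\zeta)+\frac{e^{cy+s\lambda(c)}}{\sqrt{2\pi}}\left[\frac{H(c)}{\sqrt{s\lambda''(c)}}+\frac{H_\omega}{\zeta}+O(s^{-3/2})\right], \tag{23}$$

in which the bracket is regular at $c=\omega$. **For power-like inputs and any $v_0>0$, equations (20), (22) and (23) together cover all $x\le(a/a_0)^{v_0/b_0}$.**

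We can now read off the $t$-evolution at fixed $x$. The exponent $cy+s\lambda(c)$ is stationary in $c$, so its $s$-derivative at fixed $y$ is $\lambda(c)$. If $t'/t$ stays in a compact subset of $(0,\infty)$, then $s$ changes by $b_0^{-1}\ln(t'/t)+O(\ln t/t)$ and $c$ changes by $O(1/s)$. Therefore

$$\boxed{g_1^{d,p,n}(x,t')=g_1^{d,p,n}(x,t)\left(\frac{t'}{t}\right)^{n}\left[1+O\!\left(\frac1{\ln t}\right)\right],\qquad n=\frac{\lambda(\hat c)}{b_0},\quad \hat c=\max\{c(v),\omega\}} \tag{24}$$

This holds in the saddle region, uniformly away from the zeros of $H(c)$, and in the Regge region if $H_\omega\ne0$. Under the same conditions,

$$K=\frac{\Delta G}{\Delta\Sigma}=\frac{\lambda(\hat c)-P_{qq}(\hat c)}{P_{qg}(\hat c)}\left[1+O\!\left(\frac1{\ln t}\right)\right]. \tag{25}$$

The same derivation applies to the non-singlet combination $g_1^p-g_1^n$, with $P_{qq}$ in place of $\lambda$. In NLO, direct integration of the scalar equation gives its amplitude,

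$$H=\tfrac12\left(1+\frac{b_1a_0}{b_0}\right)^{P^{(1)}_{NS}/b_1-P_{qq}/b_0}\big(\Delta\tilde q^{\,p}_{NS}-\Delta\tilde q^{\,n}_{NS}\big)(N,t_0).$$

## 2. (d) The Zero of *g*₁ and the Gluon Spin

On the positive real axis, $\rho$ vanishes only at $N=1$. With $N=1+\varepsilon$ and $\zeta_k=\sum_jj^{-k}$, equation (4) gives

$$\begin{aligned}P_{gg}&=b_0-(3+6\zeta_2)\varepsilon+\left(\tfrac92+6\zeta_3\right)\varepsilon^2-\left(\tfrac{21}4+6\zeta_4\right)\varepsilon^3+\dots,\\ d&=b_0-\tfrac13(14+10\zeta_2)\varepsilon+\left(6+\tfrac{10}3\zeta_3\right)\varepsilon^2+\dots,\\ P_{qg}P_{gq}&=n_f\left(\varepsilon-\tfrac83\varepsilon^2+\tfrac{19}4\varepsilon^3+\dots\right).\end{aligned} \tag{26}$$

Write $\lambda=P_{gg}+\mu$. Then $\mu(\mu+d)=P_{qg}P_{gq}$ with $\mu(1)=0$, and $\rho=n_f\varepsilon u/(d+\mu)$. These relations fix all the derivatives needed below. In particular,

$$\lambda(1)=b_0,\qquad v_1\equiv-\lambda'(1)=3+\pi^2-\frac{n_f}{b_0},\qquad \rho'(1)=\frac{n_f}{2b_0}.$$

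Equation (17) at $N=1$ reproduces the known growth [16] of the gluon spin,

$$\Delta g(t)=\int_0^1\Delta G\,dx=\frac{a_0}a\left[A(1)+O(e^{-\delta s})\right]. \tag{27}$$

**We assume $A(1)\ne0$.** This excludes only one linear relation between the first moments of the inputs. For $g_1$ we then have $H(1)=0$ and $H'(1)\ne0$. In the rest of this subsection, derivatives are taken at $N=1$ unless stated otherwise.

Fix a small window $|v-v_1|\le\epsilon$. By (20), for large $t$, $\Delta G$ has no zero in the window, while $g_1$ has opposite signs at its two ends. Since $|H(c)|\ge\text{const}\,|c-1|$ there, any zero of $g_1$ has $c-1=O(1/s)$. Equations (20) and (21) then give

$$c-1=\frac1s\left[\frac{H''}{2\lambda''H'}-\frac{\lambda'''}{2\lambda''^2}\right]+O(s^{-2}).$$

To show that the zero is unique, we apply Laplace's method to $(\partial_y-c)g_1$, whose amplitude is $(N-c)H(N)$. The leading term of (20) vanishes. By (21), the next term is $-H'/(s\lambda'')+O(s^{-2})$ at any zero of $g_1$. So $\partial_yg_1$ is nonzero and has the same sign at every zero in the window. Hence there is exactly one zero, and it is simple.

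From $y=-s\lambda'(c)$, its position is

$$y_0=v_1s-\frac{A'}{A}-D+O(1/s),\qquad D=\frac{\rho''}{2\rho'}-\frac{\lambda'''}{2\lambda''}. \tag{28}$$

In terms of $x$, for the deuteron, the proton and the neutron alike,

$$\boxed{x_0(Q^2)=e^{D+A'/A}\left[\frac{\alpha_s(Q^2)}{\alpha_s(Q_0^2)}\right]^{\kappa}\left[1+O\!\left(\frac1{\ln t}\right)\right],\qquad \kappa=\frac{3+\pi^2}{b_0}-\frac{n_f}{b_0^2}} \tag{29}$$

The input can be eliminated from this relation. Define $\langle\ln x\rangle_G=\Delta g^{-1}\int_0^1\ln x\;\Delta G\,dx$, which is $\partial_N\ln\Delta\tilde G$ at $N=1$. By (17) and Cauchy's estimate, it equals $-v_1s+A'/A+O(e^{-\delta s})$. Therefore

$$\ln x_0=\langle\ln x\rangle_G+D+O(1/\ln t). \tag{30}$$

Finally, for $\omega<c<1$,

$$\int_0^{x_0}g_1\,dx=\frac1{2\pi i}\int_{\operatorname{Re}N=c}e^{(N-1)y_0}\,\frac{\tilde g_1(N,s)}{1-N}\,dN .$$

Choose $c=1-s^{-1/2}$, so that $(c-1)y_0+s\lambda(c)=b_0s+O(1)$. The tails and the error in (17) contribute $O(\sqrt s\,e^{(b_0-\delta)s})$. The remaining amplitude $H/(1-N)$ is holomorphic at $N=1$, where it equals $-H'$. We can therefore move the segment to the saddle, which lies at $1+O(1/s)$. Laplace's method gives $-H'e^{b_0s}(2\pi s\lambda'')^{-1/2}[1+O(1/s)]$.

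By (17), the full first moment of $g_1$ is only $O(e^{(b_0-\delta)s})$. Using (27), we conclude that

$$\int_{x_0}^1g_1\,dx=\frac{\sum_qe_q^2}{4b_0}\,\frac{\Delta g(t)}{\sqrt{2\pi\lambda''(1)\,s}}\left[1+O\!\left(\frac1{\ln t}\right)\right], \tag{31}$$

and that the integral over $0<x<x_0$ has the same asymptotic form with the opposite sign.

## 3. Results and Discussion

The functions $\lambda$ and $\rho$ and the constants $\kappa$ and $D$ are fixed by the one-loop matrix. Apart from terms suppressed by a power of $\alpha_s$, higher orders and the choice of scheme affect only the amplitude $A$. Equations (24), (25), (30), (31) and the exponent in (29) therefore hold unchanged at every fixed order satisfying (A). Evaluating (26) gives the following values.

| $n_f$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $\kappa$ | 2.71 | 2.86 | 3.02 | 3.19 |
| $\lambda''(1)$ | 22.7 | 22.5 | 22.5 | 22.5 |
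| $D$ | 2.03 | 2.08 | 2.12 | 2.15 |

Equation (24) replaces the $t$-evolutions of [5]. The exponent is not free, and it is not confined to $[1,2]$. In the saddle region it increases strictly with $v$, and it tends to 1 as $v\to v_1$. It becomes independent of $x$ only in the Regge region, where it exceeds 1. For an $x^{-1/2}$ input and three flavours, it equals $3.6$ there.

Since the zero (29) moves with $t$, no law of the form $g_1(x,t)=g_1(x,t_0)\,T(t)$ can hold throughout small $x$ when $A(1)\ne0$. Likewise, no $t$-independent $K(x)$ exists. The correct ratio is (25), which is positive for $v<v_1$ and negative for $v>v_1$.

The known asymptotic forms appear as limits. As $c\to0$,

$$\lambda=\frac{\lambda_{-1}}c+\lambda_0+O(c),\qquad \lambda_{-1}=\frac{20}3+\frac{16}3\sqrt{1-\frac{3n_f}{32}},\qquad \rho\to-2\left(1-\sqrt{1-\frac{3n_f}{32}}\right).$$

The exponent in (20) becomes $2\sqrt{\lambda_{-1}ys}+\lambda_0s+O(s/\sqrt v)$, so we recover the double-scaling exponent and the eigenvector of [6]. At finite $v$ the last term is a power of $t$, which the pole approximation misses. That approximation also fails to place the zero of $P_{qg}$ at $N=1$. Equation (22) is the dominant term of the solution of [7], extended to higher orders. Equation (23) shows that it sets in at $y=v_\omega s$, across a layer of width $\sqrt{s\lambda''(\omega)}$.

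Both [6] and [7] anticipated that a positive gluon polarization drives $g_1$ negative at small $x$. Equations (29) and (31) say where this happens and by how much. The two parts of the first moment grow as $t/\sqrt{\ln t}$ with opposite signs.

Expanding (20) about $v_1$ shows that $x\Delta G/\Delta g$ becomes a Gaussian in $\ln(1/x)$, with centre $v_1s$ and variance $\lambda''(1)s$. The gluon spin thus moves to $x\sim\alpha_s^\kappa$, and by (30) the zero of $g_1$ lies at a fixed multiple $e^D\approx8$ of its geometric mean momentum fraction. For the unpolarized momentum densities, the mean and width in $\ln(1/x)$ have been studied through derivatives at $N=2$ in [17].

Zeros of $A(c)$ can produce further sign changes, which depend on the input. They are absent for nonzero inputs obeying the two inequalities of section 2(a), on any fixed compact interval of $c$, provided $a_0$ is small enough. Indeed, $\ell T^{-1}$ is the positive left eigenvector of $\hat P(c)$, and the row vector in (19) differs from $\ell$ by $O(a_0)$.

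The results have three limitations. They are asymptotic in $\ln t$ at fixed $n_f$, and $1/s$ is not small at fixed-target energies, so we make no comparison with data. For inputs that are not power-like, they cover only compact ranges of $v$ below $v_\omega$. They also concern fixed-order evolution, and do not include the all-order double logarithms of [9].

## 4. Conclusion

A change of basis makes the one-loop polarized splitting matrix positive, and this controls the whole inversion contour of the coupled DGLAP equations in NLO and beyond. It yields the small-$x$ solution at large $t$ with error estimates, and it determines the $t$-evolution exponent and the gluon-to-singlet ratio that were left open in [5]. For generic inputs the deuteron, proton and neutron structure functions change sign at $x_0\propto\alpha_s^\kappa$. The position of this zero and the area above it asymptotically determine where the gluon spin lies in $x$ and how large it is.
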